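\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{}[theorem]
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\co}{co}
\newcommand{\ba}{\backslash}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\UU}{\mathbb U}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\AG}{\mathit{AG}}
\setenumerate{label=\rm(\roman*)}
\title{The excluded minors for $k$-regular matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the excluded minors for the class of $k$-regular matroids, for every $k\ge3$. When $k=3$ there are $33$ of them, as Brettell, Oxley, Semple and Whittle conjectured, so their bound of $15$ on the size of an excluded minor falls to $8$. We deduce this by showing that the class of matroids that are $k$-regular for some $k$ has exactly $25$ excluded minors.
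\end{abstract}

\maketitle

\section{Introduction}

Take indeterminates $\alpha_1,\dots,\alpha_k$. The non-zero differences between members of $\{0,1,\alpha_1,\dots,\alpha_k\}$ generate the multiplicative group of a partial field $\UU_k$. The $\UU_k$-representable matroids are called \emph{$k$-regular}, and a matroid is \emph{$\omega$-regular} if it is $k$-regular for some $k$. The excluded minors were found for $k=0$ by Tutte~\cite{Tutte}, for $k=1$ by Hall, Mayhew and van Zwam~\cite{HMvZ}, and for $k=2$ by Brettell, Oxley, Semple and Whittle~\cite{BOSW}, using a computation of Brettell and Pendavingh~\cite{BP}.

For $k=3$, it is proved in~\cite{BOSW} that excluded minors have at most $15$ elements. Brettell~\cite{Brettell} found the $33$ that have at most $13$ elements, and \cite[Conjecture~1.3]{BOSW} asserts that there are no more. For general $k$, Oxley, Semple and Vertigan~\cite{OSV} determined those excluded minors that are themselves $\omega$-regular. We know of no earlier bound on the size of the others when $k\ge4$.

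This paper settles every $k\ge3$. Let $\cE$ consist of the nine matroids
\[F_7,\ F_7^-,\ F_7^=,\ H_7,\ M(K_4)+e,\ \mathcal W^3+e,\ \Lambda_3,\ Q_6+e,\ P_6+e,\]
their nine duals, and the seven matroids
\[\AG(2,3)\ba e,\ (\AG(2,3)\ba e)^*,\ (\AG(2,3)\ba e)^{\Delta Y},\ P_8,\ P_8^-,\ P_8^=,\ \mathit{TQ}_8.\]
The names are those of \cite[Appendix]{BOSW}. The first nine are the non-uniform matroids obtained from $F_7$ by relaxing a set of lines.

\begin{theorem}\label{main1}
A matroid is $\omega$-regular if and only if it has no minor isomorphic to one of the $25$ members of $\cE$.
\end{theorem}

Let $\cL_m$ be the set of matroids obtainable from $U_{2,m}$ by segment-cosegment and cosegment-segment exchanges.

\begin{theorem}\label{main2}
For $k\ge3$, the excluded minors for the class of $k$-regular matroids are the members of
\[\cE\ \cup\ \cL_{k+4}\ \cup\ \{U_{r,k+4}:3\le r\le k+1\}.\]
\end{theorem}

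As $\cL_7$ has six members, we obtain the following.

\begin{corollary}
Conjecture~1.3 of \cite{BOSW} is true. For each $k\ge2$, a largest excluded minor for the class of $k$-regular matroids has exactly $\max\{8,k+4\}$ elements.
\end{corollary}

The $3$-regular matroids are the matroids representable over the Hydra-$5$ partial field~\cite{BOSW}. The case $k=3$ therefore completes the first stage of the programme of Pendavingh and van Zwam~\cite{PvZ} for $\mathrm{GF}(5)$. We quote two computer-assisted results, stated as Theorem~\ref{known}, and need no new computation.

\subsection*{Overview of the proof}
We view $\UU_{m-3}$ as generated by the cross ratios of $m$ generic points on a line, which we call colours. Let $M$ be an excluded minor not in $\cE$, and let $m$ be the largest number of colours needed by a proper minor of $M$. We shall have $m\ge6$. As in \cite{GGK,HMvZ,MWvZ}, we merge representations of $M\ba a$ and $M\ba b$ into one matrix, which must have an incorrect determinant. The aim is to remove one more element while keeping that determinant and at least $m-1$ colours.

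In place of the analysis of fragile matroids in \cite{BOSW}, we use two facts. First, removing an element in a way that respects connectivity nearly always costs at most one colour (Section~\ref{sec3}). This is a bound on the freedom of an element, an idea used in~\cite{GOVW}. Second, the incorrect determinant is attached to a flat of corank two, and such a flat nearly always contains an element that can be contracted (Section~\ref{sec4}). The obstruction provided by such an element is that of \cite[Lemma~3.1]{BCOSW}, and the uncrossing arguments are in the style of~\cite{OSW}. Section~\ref{sec5} shows that no suitable pair $\{a,b\}$ exists. Section~\ref{sec6} deduces that $|E(M)|\le m+2$ and disposes of this case directly.

\section{Preliminaries}

We follow Oxley~\cite{Oxley} for terminology. A \emph{line} is a flat of rank two, and a \emph{coline} of $K$ is a flat of rank $r(K)-2$. We write $E$ for the ground set when the matroid is clear.

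\subsection*{Connectivity}
Let $K$ be $3$-connected. An element $w$ is \emph{vertically contractible} if $\si(K/w)$ is $3$-connected. A \emph{side} is a set $X$ such that $\lambda(X)=2$ and $E-X$ is a flat of rank at least three. Its \emph{guts} is $\cl(X)-X$. We have $r(X)=r(K)-r(E-X)+2\ge3$, so a rank-$3$ side is a cocircuit. The set $E-\cl(X)$ is also a side, the \emph{opposite} side, and has the same guts.

Parts (i) and (iii) of the next lemma are due to Bixby and Whittle, and (ii) and (iv) are standard; see \cite{Oxley,Whittle}. Part (v) is due to Whittle~\cite{Whittle} for $j\le2$, and to Costalonga~\cite{Costalonga} for $j=3$.

\begin{lemma}\label{conn}
Let $K$ be a $3$-connected matroid with at least four elements.
\begin{enumerate}
\item An element $w$ fails to be vertically contractible if and only if it is in the guts of a side. In that case $\co(K\ba w)$ is $3$-connected.
\item If $w$ is on a line with at least four elements, then $K\ba w$ is $3$-connected.
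\item If $w$ is in a rank-$3$ cocircuit $C^*$, and $\cl(C^*)-w$ contains a triangle of $K/w$, then $w$ is vertically contractible.
\item If $g$ and $g'$ are in a common triangle, and neither $K\ba g$ nor $K\ba g'$ is $3$-connected, then $g$ is in a triad.
\item If $N$ is a $3$-connected minor of $K$ with $|E(N)|\ge4$ and $r(K)-r(N)\ge j$, where $j\le3$, then at least $j$ vertically contractible elements $w$ are such that $K/w$ has an $N$-minor.
\end{enumerate}
\end{lemma}

By the dual of (ii), if $w$ is not vertically contractible, then the series classes of $K\ba w$ have at most two elements.

A matroid is \emph{stable} if, apart from loops, it is obtained from a $3$-connected matroid with at least four elements, its \emph{core}, by replacing each element with a series-parallel \emph{network}.

\begin{lemma}\label{stable}
Suppose that $J\ba a$ is stable and spans $J$. If $J$ is not stable, then $a$ is spanned by a network of $J\ba a$ that has rank at least two.
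\end{lemma}
\begin{proof}
Ignore loops. Then $J$ is a $2$-sum, along some partition $(U,U')$, where the part on $U'$ has the core of $J\ba a$ as a minor and the part on $U$ is not series-parallel. So $|U|\ge3$, $r(U)\ge2$, and $U-a$ lies in a network of $J\ba a$. If $a\notin U$, then the part on $U$ is the same in $J\ba a$, a contradiction. So $a\in U$, and $a\in\cl(U-a)$ because $J\ba a$ is connected.
\end{proof}

\subsection*{Segment-cosegment exchange}
Let $A$ be a coindependent segment of $M$. The exchange $\Delta_A(M)$ and the dual operation $\nabla$ have the following properties~\cite{OSV}.
\begin{enumerate}[label=(E\arabic*)]
\item $\Delta_A(M)$ has rank $r(M)+|A|-2$ and has $A$ as a cosegment, and $\Delta_A(M)\ba A=M\ba A$. If $Z\subseteq A$ and $|Z|=|A|-2$, then $\Delta_A(M)/Z\cong M\ba Z$ by a map fixing each element outside $A$.
\item If $A$ is a coindependent segment of $N=M/C\ba D$, then $\Delta_A(M)/C\ba D=\Delta_A(N)$.
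\item Exchanges preserve representability over a partial field, and preserve being an excluded minor for it. Representations of $M$ and of $\Delta_A(M)$ are obtained from one another by rational operations.
\end{enumerate}
We note two consequences of (E1). If $N$ is a simple minor of $M$, and $T$ is a coindependent triangle not contained in $E(N)$, then $\Delta_T(M)$ has an $N$-minor. If $A\cup x$ is a cocircuit of $M$, and $\Delta_A(M)$ is $3$-connected, then $A\cup x$ is a cosegment of $\Delta_A(M)$.

The members of $\cL_m$ are $3$-connected, and each is described by a \emph{reduced del-con tree} \cite[Section~4]{OSV}. The vertices of this tree are labelled alternately del and con, and each carries a class of a partition of the ground set. The class of a leaf has at least three elements, that of a degree-two vertex has at least one, and other classes may be empty. A single del vertex describes $U_{2,m}$, and duality swaps the labels. The class of a del leaf is a segment, and that of a con leaf is a cosegment. Exchanging on the class of a leaf merges the leaf into its neighbour.

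We call it \emph{natural} to delete an element of a del class, or to contract an element of a con class. A natural removal gives a member of $\cL_{m-1}$. Its tree is obtained by removing the element, and then merging a leaf with two elements into its neighbour, or merging the neighbours of an empty degree-two vertex.

\subsection*{Colours}
Let $\Gamma$ be a finite set of \emph{colours}, with indeterminates $x_\gamma$ for $\gamma\in\Gamma$. For $S\subseteq\Gamma$, let $\QQ_S$ be the field generated by the cross ratios of the points $x_\gamma$ with $\gamma\in S$. If $|S|\ge4$, then $\QQ_S$ has transcendence degree $|S|-3$, and the derivation $\partial_\gamma=\partial/\partial x_\gamma$ vanishes on $\QQ_S$ exactly when $\gamma\notin S$. The cross ratios and $-1$ generate a partial field $\UU_\Gamma\subseteq\QQ_\Gamma$. Naming three of the points $\infty,0,1$ identifies it with $\UU_{|\Gamma|-3}$.

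Two representations \emph{agree} if they differ by row operations and column scalings. A representation of a connected matroid $J$ is in \emph{normal form} if it is $[I|A]$, with entries $1$ on a spanning tree of the bipartite graph of $A$. The entries then generate the smallest field over which the representation can be defined, which we denote by $\FF(J)$. This field is unchanged by duality, exchanges, and series and parallel extensions, and it does not grow on taking minors.

For an $\omega$-regular matroid $J$, let $\chi(J)$ be the least $m\ge3$ such that $J$ is $(m-3)$-regular. The next theorem is from~\cite{OSV}. Part (ii) is their unique representability theorem, combined with Semple's description of the automorphisms of $\UU_k$~\cite{Semple}.

\begin{theorem}\label{osv}
Let $J$ be $\omega$-regular.
\begin{enumerate}
\item If $J$ is not $k$-regular, then $J$ has a minor on $k+4$ elements that is in $\cL_{k+4}$, or is uniform with rank and corank at least three.
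\item If $J$ is $3$-connected, then any two $\UU_\Gamma$-representations of $J$ agree after a permutation of $\Gamma$ is applied to one of them.
\end{enumerate}
\end{theorem}

Let $\cC$ be the class of $\omega$-regular matroids with no $U_{3,6}$-minor. By (i), if $J\in\cC$ and $\chi(J)=m\ge4$, then $J$ has a minor in $\cL_m$.

\begin{lemma}\label{rigid}
Let $J\in\cC$ be stable, non-binary and $\UU_\Gamma$-represented.
\begin{enumerate}
\item $\FF(J)=\QQ_S$ for a set $S\subseteq\Gamma$ of size $\chi(J)$, the \emph{colour set} of $J$.
\item Let $J'$ be a stable minor of $J$ with $\chi(J')\ge|\Gamma|-1\ge5$. If two $\UU_\Gamma$-representations of $J$ agree on $J'$, then they agree.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m=\chi(J)$. By Theorem~\ref{osv}(ii) applied to the core, $\FF(J)\subseteq\QQ_S$ for some $m$-set $S$. Let $N\in\cL_m$ be a minor of $J$. By (E3) and Theorem~\ref{osv}(ii), $\FF(N)=\QQ_{S'}$ for some $m$-set $S'$. So $S'=S$, and (i) holds.

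In (ii), the representations differ by a permutation that fixes $\FF(J')$ pointwise. It therefore preserves every $4$-subset of the colour set of $J'$. So it fixes at least $|\Gamma|-1$ colours, and is the identity.
\end{proof}

\subsection*{Small matroids}

\begin{theorem}[\cite{BOSW,BP,Brettell}]\label{known}
The excluded minors for $2$-regular matroids have at most eight elements. The excluded minors for $3$-regular matroids with at most $13$ elements are the $33$ members of $\cE\cup\cL_7\cup\{U_{3,7},U_{4,7}\}$.
\end{theorem}

By this and Theorem~\ref{osv}(i), no member of $\cE$ is $\omega$-regular.

\begin{lemma}\label{seven}
Let $J$ be a matroid with no minor in $\cE$.
\begin{enumerate}
\item If $J$ is simple, has rank three and seven elements, and any two of its triangles share exactly one element, then $J$ is uniform.
\item If $J$ is simple, has rank three and no $U_{3,6}$-minor, and $e$ is in no triangle, then $E-e$ is covered by two lines.
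\item If $r(J)=3$ and $J\ba a\cong P_6$, then $a$ is spanned by the triangle of $P_6$, or by two elements of its triad.
\item If $J$ is $3$-connected and has a $U_{3,6}$-minor, then $J$ is uniform.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If some element is in three triangles, then $J$ is a tipped spike whose transversal lines pairwise meet. Otherwise $J$ has at most four triangles, no three concurrent. In both cases $J$ is obtained from $F_7$ by relaxing a set of lines.

(ii) Otherwise $J\ba e$ is $3$-connected with rank three. So it is $U_{3,5}$, or has one of $M(K_4)$, $\mathcal W^3$, $Q_6$, $P_6$, $U_{3,6}$ as a restriction. Adding $e$ contradicts (i) or gives a $U_{3,6}$-minor.

(iii) Otherwise $J$ contradicts (i).

(iv) Take a largest uniform minor $U$ with rank and corank at least three, and suppose that $U\ne J$. By the Splitter Theorem and duality, we may assume that $J$ has a simple non-uniform extension of $U$ by an element $e$, of the same rank, as a minor. Let $C$ be a smallest circuit of this extension, so $e\in C$. If the rank exceeds three, contract an element of $C-e$ when $|C|\ge4$, and an element outside $C$ when $|C|=3$. In the latter case $C$ is the only triangle, so the result is always simple and non-uniform. Repeating this and then deleting, we reach a simple non-uniform extension of $U_{3,6}$, contrary to (i).
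\end{proof}

\begin{lemma}\label{triads}
Let $J$ be a rank-$4$ matroid with no minor in $\cE$, on the disjoint union $T_1\cup T_2\cup\{g,a\}$. Suppose that each $T_i$ is a triad of $J\ba a$ such that $T_i\cup g$ is a circuit and $a\notin\cl(T_i)$. Call $(p,q)\in T_1\times T_2$ \emph{matched} if $(T_1-p)\cup(T_2-q)$ is dependent. Then some pair is matched. If $(p,q)$ is the only matched pair, then $a\in\cl(\{p,q\})$.
\end{lemma}
\begin{proof}
If $p\in T_1$, and no matched pair uses an element of $T_1-p$, then $J\ba a/p\cong P_6$. By Lemma~\ref{seven}(iii), $a$ is then spanned by $p$ and two elements of $T_2$.

Suppose that no pair is matched. Then $J\ba a,g\cong U_{4,6}$, so $(J\ba g)^*$ is a simple rank-$3$ matroid with $a$ in no triangle. In this dual, neither $T_i$ is a triangle, and by the last paragraph each pair in $T_1$ is in a triangle with an element of $T_2$. So the dual is $\mathcal W^3+e$, a contradiction.

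Now let $(p,q)$ be the only matched pair, with $T_1=\{p,p',p''\}$ and $T_2=\{q,q',q''\}$. By the first paragraph and symmetry, $a$ is spanned by $q$ and two elements of $T_1$. Suppose that $a\in\cl(\{q,p',p''\})$. As $a\notin\cl(q)$, we may assume that $a\notin\cl(\{q,p'\})$. Then $J/p'$ is simple. Its triangles are $\{p'',p,g\}$, $\{p'',q',q''\}$, $\{p'',q,a\}$, and possibly some that contain $a$, one of $p,g$, and one of $q',q''$. This contradicts Lemma~\ref{seven}(i). So, up to labels, $a\in\cl(\{q,p,p'\})$ and, symmetrically, $a\in\cl(\{p,q,q'\})$. These flats are distinct as $(p'',q'')$ is not matched, so $a\in\cl(\{p,q\})$.
\end{proof}

\section{Losing at most one colour}\label{sec3}

\begin{lemma}\label{loss}
Let $K\in\cC$ be $3$-connected with at least four elements, and suppose that $\co(K\ba g)$ is $3$-connected.
\begin{enumerate}
\item If $g$ is in a circuit $C$, then $\chi(K)-\chi(K\ba g)\le|C|-2$.
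\item If $K/g$ is not $3$-connected, then $\chi(K)-\chi(K\ba g)\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{rigid}(i), the difference is the transcendence degree of $\FF(K)$ over $\FF(K\ba g)$. Take a normal form that extends one of $K\ba g$. The column of $g$ has an entry $1$. If this column lies in a $d$-dimensional subspace defined over $\FF(K\ba g)$, then the transcendence degree is at most $d-1$. For (i), use the span of $C-g$. For (ii), use the intersection of the spans of the two parts of a $2$-separation of $K/g$.
\end{proof}

\begin{lemma}\label{loss2}
If $K\in\cC$ is $3$-connected, and $K\ba e$ is $3$-connected and non-binary, then $\chi(K)-\chi(K\ba e)\le1$.
\end{lemma}
\begin{proof}
Take a smallest counterexample $K$, and let $J=K\ba e$. Choose distinct colours $\gamma,\delta$ in the colour set of $K$ but not in that of $J$. Take a normal form extending one of $J$, and let $v$ be the column of $e$. No non-trivial combination of $\partial_\gamma$ and $\partial_\delta$ vanishes on $\FF(K)$, and $v$ has an entry $1$. So $v,\partial_\gamma v,\partial_\delta v$ span a $3$-dimensional space $\Pi$. By differentiating a linear dependence, every subset of $E(J)$ that spans $e$ also spans $\Pi$. In particular, $r(J)\ge3$ and $e$ is in no triangle. By Lemma~\ref{seven}(ii), $r(J)\ge4$.

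Let $f$ be vertically contractible in $J$, with $J/f$ non-binary. By minimality, the colour set of $K/f$ omits one of $\gamma$ and $\delta$. If it omits $\gamma$, then $\partial_\gamma v$ is spanned by $v$ and the column of $f$, so $f$ lies in $\langle v,\partial_\gamma v\rangle$. As $e$ is in no triangle, each of $\langle v,\partial_\gamma v\rangle$ and $\langle v,\partial_\delta v\rangle$ contains at most one element of $J$. So there are at most two choices for $f$. By Lemma~\ref{conn}(v) with $N=U_{2,4}$, it follows that $r(J)=4$.

Every vertically contractible element $f$ of $J$ lies in $\Pi$, for otherwise $\si(K/f)$ contradicts Lemma~\ref{seven}(ii). Choose $f\in E(J)$ outside $\Pi$. Then $f$ is in the guts of opposite rank-$3$ sides $X_1,X_2$ of $J$. As $X_i$ spans $f$, it has an element $x_i$ outside $\Pi$. By Lemma~\ref{conn}(iii), $\cl(X_i)$ is covered by two lines through $x_i$. The one through $f$, say $L_i$, has a third element because $r(X_i)=3$. So, by Lemma~\ref{conn}(iii) again, each element of $X_i-L_i$ lies in $\Pi$. As $x_i\notin\Pi$, there is just one such element, $y_i$.

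Since $\{y_1,y_2\}$ is not a cocircuit, the guts has a second element $f'$, and $\{x_i,y_i,f'\}$ is a triangle. This determines both $f'$ and $x_i$. So the remaining elements of $L_i$ lie in $\Pi$, and hence $L_i=\{f,x_i,u_i\}$ for some $u_i\in\Pi$. Now $J$ is a rank-$4$ wheel or whirl with spokes $f,x_1,f',x_2$. Its rim $\{u_1,y_1,y_2,u_2\}$ lies in $\Pi$, so it is the wheel. But $J$ is non-binary, a contradiction.
\end{proof}

For the rest of this section and the next, $K$ is a $3$-connected member of $\cC$ with $\chi(K)\ge6$. An element $t$ is an \emph{apex} if $K/t$ is $3$-connected and binary. An apex is in no triangle.

\begin{lemma}\label{apex}
There is at most one apex. If $t$ is an apex, then $K\ba t$ is $3$-connected and $r(K)\ge5$. Moreover, $t$ is in no rank-$3$ side, and in no rank-$4$ side $X$ for which $X-t$ is a cocircuit.
\end{lemma}
\begin{proof}
If $t$ is an apex, then $K/t$ is simple and regular. If $t'$ is a second apex, then $K^*\ba t,t'$ is connected and spanning. A normal form of $K^*$ extending one of $K^*\ba t,t'$ then has rational entries, contradicting $\chi(K)\ge6$.

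By the dual of Lemma~\ref{loss}, $K\ba t$ is $3$-connected and every cocircuit containing $t$ has at least five elements. So $r^*(K/t)\ge4$, which forces $r(K/t)\ge4$. If $t$ is in a rank-$3$ side $X$, then $X-t$ is collinear in $K/t$, so the cocircuit $X$ has at most four elements. If $t$ is in a rank-$4$ side $X$ and $X-t$ is a cocircuit, then $X-t$ is a triangle-free rank-$3$ set in the binary matroid $K/t$. So $|X|\le5$, whereas $X$ properly contains a cocircuit through $t$. Both cases are contradictory.
\end{proof}

We write $t$ for the apex of $K$; if there is none, mentions of $t$ are to be ignored. An element $w$ is \emph{safe to contract} if it is vertically contractible and $\chi(K/w)\ge\chi(K)-1$. It is \emph{safe to delete} if $K\ba w$ is $3$-connected and $\chi(K\ba w)\ge\chi(K)-1$. By Lemma~\ref{loss}, an element $w$ of a triangle is safe to delete whenever $K\ba w$ is $3$-connected.

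\begin{lemma}\label{safe}
Suppose that $r(K)\ge3$ and that $e\ne t$ is vertically contractible. Let $R\subseteq E-e$ meet each line through $e$ in at most one element. Then $e$ is safe to contract, or some triangle through $e$ has an element outside $R\cup e$ that is safe to delete.
\end{lemma}
\begin{proof}
Suppose not. By the duals of Lemmas~\ref{loss} and~\ref{loss2}, $K\ba e$ is $3$-connected and $K/e$ is not. So $e$ is in no triad, and is in a triangle $T=\{e,f,g\}$ with $g\notin R$. By Lemma~\ref{conn}(ii), lines through $e$ have at most three elements.

Let $(U,U')$ be a $2$-separation of $K\ba g$ with $e\in U$. Neither part spans $g$, so $f\in U'$ and $e\notin\cl(U')$. If $r(U)\ge3$, then $e$ is in the guts of the side $E-\cl(U'\cup g)$, a contradiction. So $r(U)=2$, and $E-\cl(U')$ is a cocircuit in $U\cup g$ that contains $e$. As it is not a triad, $U$ is a triangle other than $T$, and $U\cup g$ is a cocircuit.

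Repeat this with $U$ and an element $u\in U-(R\cup e)$. We get a cocircuit $T'\cup u$, where $T'$ is a triangle through $e$. By orthogonality, $T'=T$. Thus $\lambda(T\cup U)\le1$, so $|E|\le6$ and $K\in\cL_6=\{U_{2,6},P_6,U_{4,6}\}$. None of these has two $3$-element lines.
\end{proof}

\begin{lemma}\label{planes}
If $r(K)\le3$ and $|E|\ge7$, then at least four elements are safe to delete.
\end{lemma}
\begin{proof}
We may assume that no line has four or more elements. If some $K\ba g$ is not $3$-connected, then it is covered by two lines, so it is the union of two disjoint triangles. Deleting any of their six elements from $K$ leaves a matroid not covered by two lines, so all six are safe to delete. Otherwise every $K\ba g$ is $3$-connected. Each is non-binary by Lemma~\ref{loss}(i), so Lemma~\ref{loss2} applies.
\end{proof}

\section{Vertically contractible elements in a flat}\label{sec4}

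\begin{lemma}\label{uncross}
Let $Y$ be a flat with $|Y|\ge3$ and $\lambda(Y)=2$, and let $X=E-Y$. If $w\in X$ is not vertically contractible, then one of the following holds:
\begin{enumerate}
\item $w$ is in the guts of a side contained in $X$;
\item $w$ is in the guts of a rank-$3$ side $H$ such that $|H\cap Y|=1$ and $(H\cap X)\cup w$ has rank two;
\item $X$ is a rank-$3$ side.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a vertical $3$-separation $(U,w,U')$ with $|U\cap Y|\ge2$. By submodularity, $U\cup Y$ and $U\cup Y\cup w$ are $3$-separating. If $U\cup Y$ is not spanning, then $E-\cl(U\cup Y)$ is a side as in (i). So assume that it is spanning. Then $(U'\cap X)\cup w$ has rank at most two, so $U'$ meets $Y$. If $|U'\cap Y|=1$, then (ii) holds with $H=E-\cl(U)$. Otherwise, by symmetry, we may assume that $(U\cap X)\cup w$ also has rank at most two. As $r(K)\ge4$, this gives (iii).
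\end{proof}

Given a flat $\Phi$, a \emph{cap} is a rank-$3$ side whose guts meets $\Phi$. Suppose that a cap $X$, with $e\in\Phi$ in its guts, contains an element $w\in\Phi$ that is in no triangle within $\Phi$. Then $\{e,w\}$ is a line, and $X$ is not collinear, so $\cl(X)$ meets at least three lines through $w$. By Lemmas~\ref{conn}(iii) and~\ref{apex},
\begin{equation}\label{cap}
w\text{ is vertically contractible and }w\ne t.
\end{equation}

\begin{lemma}\label{twoends}
Let $\Phi$ and $Z$ be flats such that either
\begin{enumerate}[label=\rm(\alph*)]
\item $\Phi$ is a hyperplane, and $Z\subseteq\Phi$ is a line with at least three elements; or
\item $\Phi$ is a coline, every cap avoids $\Phi$, and $Z=\cl(H)$ for a cap $H$.
\end{enumerate}
Let $W=\Phi-Z$. If no triangle within $\Phi$ meets $W$, and no element of $W-t$ is vertically contractible, then $W=\emptyset$.
\end{lemma}
\begin{proof}
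Suppose that $W\ne\emptyset$. By \eqref{cap}, every cap avoids $W$.

\begin{claim}
There is a cap $H'$ whose guts meets $W$, with $|H'\cap Z|\le1$.
\end{claim}
\begin{subproof}
Choose $X$ minimal such that $X=E-Z$, or $X$ is a side that avoids $Z$ and whose guts meets $W$. Suppose that $X$ has an element $w\in W-t$, and apply Lemma~\ref{uncross}. Outcome (i) contradicts minimality, and (ii) gives $H'$. In outcome (iii), $X$ is a cap containing $w$, a contradiction; for if $X=E-Z$, then (b) holds and $X$ is opposite to $H$.

So we may assume that $X\cap\Phi\subseteq\{t\}$. Then $X$ is a side, since otherwise (a) holds, $W=\{t\}$ and $r(K)\le4$, contrary to Lemma~\ref{apex}. The flat $\Phi^+=\cl(Z\cup\Phi)$ has rank at least $r(K)-1$. If $X\cap\Phi=\emptyset$, then $X\ne E-Z$ and $X$ avoids $\Phi^+$, so we may take $H'=X$.

Suppose that $X\cap\Phi=\{t\}$. Then $r(X)\ge4$ by Lemma~\ref{apex}, and $(E-X)\cup t$ spans $\Phi^+$. So $r(X)=4$, and $\Phi^+$ is the hyperplane spanned by $(E-X)\cup t$. Now $\Phi=\Phi^+$ in case (a), and $\Phi=\Phi^+-H$ in case (b). Hence $X-t$ is the cocircuit $E-\Phi^+$, contrary to Lemma~\ref{apex}.
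\end{subproof}

In case (a), $H'$ avoids $Z$ by orthogonality, so $\Phi=E-H'$. In case (b), $H$ and $H'$ are distinct cocircuits avoiding $\Phi$, so $\Phi=E-(H\cup H')$. In both cases, every element outside $H'\cup Z$ is in $W$.

Within the side opposite to $H'$, choose a minimal side $X$ whose guts meets $W$. Suppose that $w\in X-(Z\cup t)$, and apply Lemma~\ref{uncross}. Outcome (i) contradicts minimality, and (iii) gives a cap containing $w$. Outcome (ii) gives a cap with two elements in $X$ that are collinear with $w$. At most one of them is in $Z$, so this cap meets $W$. All of these are contradictions, so $X\subseteq Z\cup t$. Since $X$ spans an element outside $Z$, we have $t\in X$ and $t\notin\cl(X-t)$. So $X-t$ is $2$-separating in $K\ba t$, contrary to Lemma~\ref{apex}.
\end{proof}

\begin{proposition}\label{coline}
Suppose that $r(K)\ge3$. Let $F$ be a coline that contains no triangle, and no vertically contractible element other than $t$. Then $r(K)=4$, and $F$ is the guts of two opposite rank-$3$ sides.
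\end{proposition}
\begin{proof}
In rank three, every element is vertically contractible and there is no apex. So $r(K)\ge4$, and $F-t\neq\emptyset$. Take $\Phi=F$. By \eqref{cap}, every cap avoids $F$.

No side whose guts meets $F$ is contained in $F$. Indeed, applying Lemma~\ref{uncross} to a minimal such side would give a smaller one, a triangle in $F$, or a cap that meets $F$.

Some side has an element of $F-t$ in its guts, and this side or its opposite avoids $t$. Let $X$ be a minimal side that avoids $t$ and whose guts meets $F$. If $X$ meets $F$, then outcome (ii) of Lemma~\ref{uncross} holds and gives a cap. If $X$ avoids $F$, then $E-X$ properly contains $F$, by the last paragraph applied to the opposite side, so $X$ is a cap. Thus there is a cap $H$. By Lemma~\ref{twoends}, $F$ lies in the guts of $H$, which has rank at most two. The result follows.
\end{proof}

\section{The deletion-pair case}\label{sec5}

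A \emph{counterexample} is an excluded minor $M$ for the class of $\omega$-regular matroids that is not in $\cE$. Such a matroid is $3$-connected, is not uniform, and has no minor in $\cE$. By Lemma~\ref{seven}(iv), its proper minors are in $\cC$. Let $m$ be the largest value of $\chi$ on a proper minor, so $M$ has a minor in $\cL_m$. By Theorem~\ref{known},
\begin{equation}\label{size}
m\ge7,\quad\text{or}\quad m=6\text{ and }|E(M)|\ge14.
\end{equation}
Now $M$ is an excluded minor for $k$-regularity exactly when $k\ge m-3$. So, by (E3) and \eqref{size}, duality and exchanges produce counterexamples with the same $m$.

A \emph{deletion pair} is a pair $\{a,b\}$ such that $M\ba a$, $M\ba b$ and $\co(M\ba a,b)$ are $3$-connected and $\chi(M\ba a,b)=m$.

\begin{theorem}\label{nopair}
A counterexample has no deletion pair.
\end{theorem}

For the rest of this section, assume that $\{a,b\}$ is a deletion pair, and let $M'=M\ba a,b$ and $|\Gamma|=m$. By Theorem~\ref{osv}(ii), $M\ba a$ and $M\ba b$ have $\UU_\Gamma$-representations that agree on $M'$. Put both in standard form for a basis of $M'$, and merge them into a matrix $A$ with columns labelled by $E(M)$.

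Let $I$ be an independent set of $M'$ of size $r(M)-2$, and let $d$ be the determinant of the columns $I\cup\{a,b\}$. We say that $I$ is \emph{bad} if $d\notin\UU_\Gamma$, or $d=0$ and $I\cup\{a,b\}$ is a basis of $M$, or $d\ne0$ and it is not. Since $A$ does not represent $M$ over $\UU_\Gamma$, a bad set exists. Fix a bad set $I$, and let $F=\cl_{M'}(I)$.

\begin{lemma}\label{bad}
\begin{enumerate}
\item Every basis of $F$ is bad.
\item If $x\in E(M')$, then $F\cup x$ spans neither $a$ nor $b$.
\item Suppose that $I\cup S$ is a basis of $M'$, and $G\cup S$ spans both $a$ and $b$, where $|S|=2$ and $G\subseteq I$. Then $I'$ is bad whenever $|I'|=|I|$, $G\subseteq I'$, and $I'\cup S$ is a basis of $M'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Changing the basis of $F$ multiplies $d$ by a unit of $\UU_\Gamma$, which gives (i). If $F\cup x$ spans $a$, then $a$ is a $\UU_\Gamma$-multiple of $x$ modulo $F$. So $d$ is correct, because $A$ represents $M\ba a$. This gives (ii). In (iii), the determinant of $I'\cup\{a,b\}$ is that of $I'\cup S$ times a constant not depending on $I'$. Also, $I'\cup\{a,b\}$ is a basis exactly when $\{a,b\}$ is independent in $M/G$.
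\end{proof}

Call an element of $M'$ \emph{avoidable} if some bad set omits it. By (i), every element that is not a coloop of $M'|F$ is avoidable.

\begin{lemma}\label{chart}
Let $I'$ be bad, let $G\subseteq I'$, and let $D\subseteq E(M')-I'$, where $|D|\le1$ and $G\cup D\ne\emptyset$. Suppose that $J=M'/G\ba D$ is stable with $\chi(J)\ge m-1$. Then some network of $J$ has rank at least two and spans $a$ or $b$ in $M/G$.
\end{lemma}
\begin{proof}
Suppose not, and let $M''=M/G\ba D$. By Lemma~\ref{stable}, $M''\ba a$ and $M''\ba b$ are stable. The proper minor $M''$ has a $\UU_\Gamma$-representation. After permuting colours, it agrees on $J$ with the matrix $A''$ that $A$ induces on $E(M'')$. By Lemma~\ref{rigid}(ii), it also agrees with $A''$ on $M''\ba a$ and on $M''\ba b$. As $J$ is spanning, and connected apart from loops, it agrees with $A''$ on $M''$. So $I'$ is not bad, a contradiction.
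\end{proof}

\begin{lemma}\label{strong}
$M'$ is not $3$-connected.
\end{lemma}
\begin{proof}
Suppose that it is, and let $K=M'$. By Lemma~\ref{chart}, no element of a bad set is safe to contract, and no avoidable element is safe to delete. If $e\in F$, then the other elements of any triangle through $e$ are avoidable. So, by Lemma~\ref{safe}, no element of $F-t$ is vertically contractible.

Suppose that $F$ contains a triangle $T$, and let $f\in T$. Then $\co(K\ba f)$ is $3$-connected, and $\chi(K\ba f)\ge m-1$ by Lemma~\ref{loss}. Every non-trivial series class of $K\ba f$ is a pair with exactly one element in $T$. So $\co(K\ba f)\cong K\ba f/G$ for some $G\subseteq T-f$, contrary to Lemma~\ref{chart}. By Proposition~\ref{coline}, we now have $r(K)=4$, and $F=\{e,f\}$ is the guts of opposite rank-$3$ sides $X_1,X_2$.

Suppose that $|X_1|\ge4$. Since $K$ has no $U_{3,6}$-minor, $\cl(X_1)$ contains a triangle, which has two elements in $X_1$. These are avoidable, so by Lemma~\ref{conn}(iv) one of them is in a triad $T^*$. By Lemma~\ref{conn}(ii), lines in $\cl(X_1)$ have at most three elements. As $\cl(X_1)-T^*$ is collinear, $T^*\subseteq\cl(X_1)$. Since $X_2$ spans $F$, it follows that $T^*$ is a proper subset of the cocircuit $X_1$, a contradiction. So $X_1$ and $X_2$ are triads, and $m\ge7$ by \eqref{size}.

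Exchanging on both triads gives a rank-$2$ matroid on eight elements with $\chi\ge7$. Its points are $e$, $f$, and the points where the lines spanned by pairs within $X_1$ or $X_2$ meet the line $F$. So at most two of these eight points coincide, and we may assume that $e$ coincides with no other. Then each $X_i\cup e$ is a circuit, and at most one pair is matched. By Lemma~\ref{bad}(ii), neither $X_i$ spans $a$ or $b$. Applying Lemma~\ref{triads} to $M\ba b,f$ and to $M\ba a,f$, we find $p\in X_1$ and $q\in X_2$ with $a,b\in\cl(\{p,q\})$.

By Lemma~\ref{bad}(iii), some bad set contains an element $p'\in X_1-p$. But $p'$ is vertically contractible by Lemma~\ref{conn}(iii), and is in a triad. So it is safe to contract by the dual of Lemma~\ref{loss}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nopair}]
By Lemma~\ref{strong}, $M'$ has a non-trivial series class. From now on, \emph{class} means such a class. Every series pair of $M'$ forms a triad with $a$ in the $3$-connected matroid $M\ba b$. Hence:
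\begin{itemize}
\item[($*$)] no class spans $a$, and a subset of $E(M')$ that spans $a$ meets every series pair of $M'$.
\end{itemize}
The same holds for $b$.

\begin{claim}\label{c1}
If $F$ contains an element $s_1$ of a class $S_1$, then $|S_1|=2$ and there is exactly one other class $S$. Moreover, $S$ avoids $F$, and $S\cup s_1$ spans $a$ or $b$.
\end{claim}
\begin{subproof}
By Lemma~\ref{chart} applied to $M'/s_1$, there is a class $S$ such that $S\cup s_1$ spans $a$ or $b$. By $(*)$, we have $S\ne S_1$ and $|S_1|=2$, and there is no third class. If $F$ contains some $s\in S$, then $|S|=2$ by symmetry. In that case $M'/s,s_1$ is $3$-connected, contrary to Lemma~\ref{chart}.
\end{subproof}

Let $\sigma$ be the sum of $|S|-1$ over the classes $S$ that avoid $F$. The complement of the union of these classes has rank at most $r(M)-\sigma$. So $\sigma\in\{1,2\}$, and there are at most two classes. Let $K=\co(M')$, and let $P$ be the set of elements of $K$ that represent the classes. By \eqref{size} and \ref{c1}, $|E(K)|\ge7$. The elements of $E(K)-P$ are \emph{ordinary}.

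An ordinary element $h$ is \emph{exceptional} if either $|P|=2$ and $h\in\cl_K(P)$, or there is just one class $S$, and $S\cup h$ spans $a$ or $b$. In the latter case, the elements $h$ with $a\in\cl(S\cup h)$ lie on one line of $K$ through $P$, and similarly for $b$. Safety and vertical contractibility now refer to $K$.

\begin{claim}\label{c2}
Let $w$ be ordinary.
\begin{enumerate}
\item If $w$ is in a bad set and is safe to contract, then $w$ is exceptional.
\item If $w$ is avoidable, then it is not safe to delete.
\item If $w$ is avoidable and not vertically contractible, then $K$ has a triad $\{w,p,h\}$, where either $P=\{p,h\}$, or $P=\{p\}$ and $h$ is exceptional.
\end{enumerate}
\end{claim}
\begin{subproof}
In (i), $M'/w$ is stable, and its networks correspond to the lines of $K$ through $w$. By Lemma~\ref{chart}, one network together with $w$ spans $a$ or $b$. By $(*)$, the corresponding line contains $P$, so $w$ is exceptional.

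Now let $w$ be avoidable, and either safe to delete or not vertically contractible. By Lemmas~\ref{conn}(i) and~\ref{loss}, $M'\ba w$ is stable with $\chi\ge m-1$. So one of its series classes spans $a$ or $b$. By $(*)$, this series class contains every class of $M'$ and is not itself one of them. Thus $K\ba w$ has a non-trivial series class containing $P$, which gives (ii). In (iii), that series class has exactly two elements, and they form the required triad with $w$.
\end{subproof}

\begin{claim}\label{c3}
There is no pair consisting of a flat $\Pi$ of $K$ and a set $O$ with the following properties:
\begin{itemize}
\item $P\subseteq O\subseteq\Pi$, where $|O|\le3$ and $r(\Pi)\le3$;
\item each element outside $\Pi$ is in a bad set and is not exceptional;
\item each element $w\notin O$ is avoidable, unless $P\cup w$ is a triad of $K$.
\end{itemize}
\end{claim}
\begin{subproof}
Suppose that there is. By Lemma~\ref{planes} and \ref{c2}(ii), $r(K)\ge4$. So, by Lemma~\ref{apex}, some cocircuit $C^*$ avoids $\Pi\cup t$. By \ref{c2} and Lemma~\ref{safe} with $R=\Pi$, no element of $C^*$ is vertically contractible. Hence each $w\in C^*$ is in a triad $\{w,p,h\}$ as in \ref{c2}(iii).

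Distinct elements of $C^*$ give distinct pairs $\{p,h\}$, as elements of a $4$-element cosegment are vertically contractible. Since $|C^*|\ge3$, we have $P=\{p\}$, and two of the exceptional elements that arise form a triangle with $p$. By Lemma~\ref{conn}(iii), the corresponding elements of $C^*$ are vertically contractible, a contradiction.
\end{subproof}

Suppose that $\sigma=2$. Then $F$ is the complement of the classes that avoid it, so it contains every ordinary element. An ordinary element $w$ is a coloop of $M'|F$ only if $P\cup w$ contains a cocircuit of $K$. Taking $O=P$, and $\Pi$ the flat spanned by $P$ and the exceptional elements, we contradict \ref{c3}.

So exactly one class $S$ avoids $F$, and $|S|=2$. Let $p$ represent $S$, and let $\Phi$ be the closure in $K$ of the set of ordinary elements of $F$.

\begin{claim}\label{c4}
$\Phi$ is a hyperplane of $K$, and either
\begin{enumerate}[label=\rm(\Roman*)]
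\item $P=\{p\}$ and $\Phi=F\cup p$, and $\Phi$ has no exceptional element; or
\item $\Phi$ avoids $P$ and has at most one exceptional element.
\end{enumerate}
\end{claim}
\begin{subproof}
If $I\cup S$ is dependent, then the two elements of $S$ are parallel in $M'/F$. So $F\cup S$ spans neither $a$ nor $b$, by Lemma~\ref{bad}(ii). Together with \ref{c1}, this gives (I).

Now suppose that $I\cup S$ is a basis. Then $F$ has at most one element $e_a$ such that $S\cup e_a$ spans $a$, and at most one such element $e_b$ for $b$. Suppose that both exist, possibly equal. If $|P|=1$, let $O=\{p,e_a,e_b\}$. If $|P|=2$, then $e_a$ and $e_b$ lie in the other class $S_1$, by $(*)$, and we let $O=P$. Let $B$ be any basis of $K$ containing $O$. By Lemma~\ref{bad}(iii), the set $B-p$, or $(B-P)\cup S_1$ respectively, is bad. We can choose $B$ to contain any given element outside $\cl_K(O)$, or to omit any given element outside $O$. This contradicts \ref{c3} with $\Pi=\cl_K(O)$.

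So at most one of $e_a$ and $e_b$ exists. If $|P|=1$, then (II) follows. If $|P|=2$, then by \ref{c1} exactly one element of $S_1$ is in $F$. Thus $\Phi$ is a hyperplane avoiding $P$, and it meets the line $\cl_K(P)$ in at most one element.
\end{subproof}

Every ordinary element that is outside $\Phi$, or is in a circuit within $\Phi-P$, is avoidable. By Lemma~\ref{planes} and \ref{c2}(ii), it follows that $r(K)\ge3$. In case (I), let $x=p$. In case (II), let $x\in\Phi$ be the exceptional element, or any element of $\Phi$ if there is none. If (I) holds and some line $L\subseteq\Phi$ through $p$ has at least three elements, fix such a line and let $W=\Phi-L$. Otherwise let $W=\Phi-x$.

Let $T$ be a triangle of $K$ that meets $W$. If $T\not\subseteq\Phi$, then two of its elements are outside $\Phi$. If $T\subseteq\Phi$, then each of its ordinary elements is in a circuit within $\Phi-P$; when $p\in T$, eliminate $p$ between $T$ and a triangle in $L$. So, by \ref{c2} and Lemma~\ref{safe} with $R=P$, no element of $W-t$ is vertically contractible.

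Next suppose that $T\subseteq\Phi$, and let $w\in T\cap W$. By \ref{c2}(iii), there is a triad $\{w,p,h\}$. By orthogonality with $T$, or with $L$ when $p\in T$, we have $h\in\Phi$. So $h$ is exceptional, case (II) holds, and $x=h\in T$. Thus no triangle within $\Phi$ meets $W$ in case (I), and no triangle lies within $\Phi-x$ in case (II).

If $L$ is defined, then Lemma~\ref{twoends} gives $\Phi=L$, so $r(K)=3$. If $|L|=3$, then Lemma~\ref{planes} provides an element outside $L$ that is safe to delete. If $|L|\ge4$, then each element of $L-p$ is avoidable and safe to delete. Both contradict \ref{c2}(ii).

So $W=\Phi-x$, and Proposition~\ref{coline} applies to every coline of $K$ contained in $\Phi-x$. There is such a coline $F_0$. Hence $r(K)=4$, and $F_0$ is the guts of opposite rank-$3$ sides $X_1,X_2$, where we may assume that $\Phi=\cl(X_1)$. Therefore $F_0=\Phi\cap\cl(E(K)-\Phi)$, so $F_0$ is the only coline in $\Phi-x$. But an element of $X_1-x$, together with a suitable element of $F_0$, spans another. This contradiction completes the proof.
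\end{proof}

\section{The no-deletion-pair case}\label{sec6}

\begin{lemma}\label{close}
If $M$ is a counterexample and $N\in\cL_m$ is a minor of $M$, then $r^*(M)-r^*(N)\le1$.
\end{lemma}
\begin{proof}
Suppose not. For this $m$, choose such $M$ and $N$ with $r^*(M)-r^*(N)\ge2$ and $r(M)$ least. If $M$ has a triad $T^*$, then $\nabla_{T^*}(M)$ has smaller rank, and has $N$ or $\nabla_{T^*}(N)$ as a minor. This contradicts our choice, so $M$ has no triads.

By two applications of the dual of Lemma~\ref{conn}(v), there are elements $a,b$ such that $M\ba a$ and $\co(M\ba a,b)$ are $3$-connected with $N$-minors. Let $M'=M\ba a,b$. By Theorem~\ref{nopair}, $M\ba b$ has a $2$-separation $(U,U')$, say with $a\in U$. As $M\ba b$ is simple and cosimple, $(U-a,U')$ is a $2$-separation of $M'$, the set $U-a$ spans $a$, and $U'$ contains no series pair of $M'$. So $U-a$ lies in a series class $S$ of $M'$. Each series pair of $M'$ forms a cocircuit of $M$ with $\{a,b\}$. By orthogonality, $S$ is the only non-trivial series class.

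Suppose that $T=\{a,s,s'\}$ is a triangle, where $s,s'\in S$. Then $T\cup b$ is a cosegment of $M_1=\Delta_T(M)$. The counterexample $M_2=\nabla_{T\cup b}(M_1)$ has rank $r(M)-1$. By (E1), $M_2\ba a,s\cong M_1/a,s$, which is isomorphic to $M\ba a/s$ or $M\ba a/s'$ and so has an $N$-minor. This contradicts our choice.

So $S\cup a$ contains no triangle, and $|S|\ge3$. Take distinct $s_1,s_2\in S$. As $S\cup b$ is a cosegment of $M\ba a$, each $M\ba a/s_i$ is $3$-connected. By orthogonality, a triangle containing $\{a,s_i\}$ would lie in $S\cup\{a,b\}$ and so contain $b$. Then $S$ would span $b$, making $S\cup b$ a $2$-separating set of $M\ba a$. Hence each $M/s_i$ is $3$-connected.

Finally, $M/s_1,s_2$ has a $3$-connected spanning restriction with an $N$-minor, namely $M'/s_1,s_2$ if $|S|=3$, and $M\ba a/s_1,s_2$ otherwise. So $\{s_1,s_2\}$ is a deletion pair of $M^*$, contrary to Theorem~\ref{nopair}.
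\end{proof}

\begin{theorem}\label{none}
There is no counterexample.
\end{theorem}
\begin{proof}
Suppose that $M$ is one. Write $N=M/C\ba D\in\cL_m$, with $C$ independent and $D$ coindependent. By Lemma~\ref{close} and duality, we may write $C\subseteq\{c\}$ and $D\subseteq\{a\}$. So $m\ge7$ by \eqref{size}. For any such $M$ and $N$, we have the following.

\begin{claim}\label{d1}
If $C$ and $D$ are both non-empty, then no triangle or triad of $M$ contains $a$ or $c$.
\end{claim}

Indeed, exchanging on such a set keeps an $N$-minor, and contradicts Lemma~\ref{close} or its dual.

Choose $M$ and $N$ so that the tree of $N$ has as few vertices as possible. Suppose first that it has one vertex. By duality, we may take $N=U_{2,m}$. Then $r(M)=3$, and $c$ is in no triangle of $M\ba D$. By Lemma~\ref{seven}(ii), $E(N)$ is covered by two lines $L_1,L_2$.

If $D=\emptyset$, represent $c$ by $(1,-1,0)$, a common element of the lines by $(0,0,1)$, and the other elements of $L_1$ and $L_2$ by vectors $(1,0,\alpha_i)$ and $(0,1,\alpha_j)$ with distinct indeterminates. This shows that $M$ is $\omega$-regular. If $D=\{a\}$, we may assume that $|L_1-L_2|\ge3$, and then $|L_2-L_1|\ge2$ by \ref{d1}. Three elements of $L_1-L_2$ and two of $L_2-L_1$, together with $a$ and $c$, form $P_6+e$. Both cases are contradictory.

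So the tree has at least two leaves. By minimality and (E2), the class of a del leaf is not a segment of $M$, and the class of a con leaf is not a cosegment of $M$. Thus each con leaf contains a \emph{blocked} triad, by which we mean a triad $T^*$ of $N$ such that $E(N)-T^*$ does not span $a$ in $M/C$. This property persists when elements of $N$ outside $T^*$ are removed.

The tree with classes con, del, con, of sizes $3,1,3$, describes a matroid $N_7$. It is obtained from $U_{2,7}$ by exchanging on two disjoint triangles, so it has the form of $J\ba a$ in Lemma~\ref{triads}, with no matched pair. Hence:

\begin{claim}\label{d2}
$M$ has no minor $J$ such that $J\ba a\cong N_7$ and neither triad of $J\ba a$ spans $a$.
\end{claim}

Suppose that there are two con leaves, and take a blocked triad in each. The neighbour of the first leaf has an element $g$ in its class, or in a branch containing neither leaf. Natural removals reduce $N$ to a copy of $N_7$ on the two triads and $g$, contrary to \ref{d2}. By duality, the tree is therefore a path, with a del leaf $X$ and a con leaf $Y$. Both $a$ and $c$ exist.

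\begin{claim}\label{d3}
$Y\cup c$ spans $a$ in $M$.
\end{claim}
\begin{subproof}
Let $Z$ be the union of the con classes other than $Y$. The tree of $N/Z$ has two vertices, and $Y$ is a basis of $N/Z$. So $Y\cup Z\cup c$ is a basis of $M$. Suppose that the fundamental circuit of $a$ contains some $z\in Z$. Keep a blocked triad $T^*\subseteq Y$, an element of the class adjacent to $Y$, the element $z$, and two elements of $X$. Contract $c$ and the other con elements, and delete the other del elements, leaving those of $X$ until last. The resulting minor $J$ has $J\ba a\cong N_7$. As $z$ was not contracted, $T^*$ does not span $a$. As $T^*$ is blocked, the other triad does not span $a$. This contradicts \ref{d2}.
\end{subproof}

For $3$-element sets $T\subseteq X$ and $T^*\subseteq Y$, let $J(T,T^*)$ be the minor of $M$ on $T\cup T^*\cup\{a,c\}$ obtained by deleting the other del elements and contracting the other con elements. Then $J(T,T^*)\ba a/c\cong P_6$, with triangle $T$ and triad $T^*$. The contracted set is skew to the rank-$3$ set $X\cup c$. So, if $T$ is independent in $M$, then $T\cup c$ is a circuit of $J(T,T^*)$.

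By the dual of \ref{d3}, $M$ has a cocircuit $C^*$ with $c\in C^*\subseteq X\cup\{a,c\}$. Let $L=C^*\cap X$, so $|L|\ge2$ by \ref{d1}. The set $C^*\cap(T\cup c)$ is a union of cocircuits of $J(T,T^*)\ba a$, in which $T$ is coindependent. So it is a cocircuit of that matroid.

\begin{claim}\label{d4}
$L$ has rank two in $M$, and $a\in C^*$.
\end{claim}
\begin{subproof}
Suppose that $L$ contains an independent triple $T$. Then $T\cup c$ is both a circuit and a cocircuit of $J(T,T^*)\ba a$, so the dual of this matroid contradicts Lemma~\ref{seven}(iii). Thus $r(L)=2$. If $a\notin C^*$, then $|L|\ge3$ by \ref{d1}. Now $L\cup c$ is a cosegment of the counterexample $\Delta_L(M)$, and $\Delta_L(M)\ba a/c=\Delta_L(N)$. This contradicts \ref{d1}.
\end{subproof}

Choose $T=\{x,x',x''\}\subseteq X$ with $x,x'\in L$ and $x''\notin\cl(L)$. Choose $T^*=\{y,y',y''\}\subseteq Y$ in the dual way, and let $J=J(T,T^*)$. Then $T\cup c$ is a circuit and $\{c,x,x'\}$ is a triad of $J\ba a$. Dually, $T^*\cup a$ is a cocircuit of $J$, and $\{a,y,y'\}$ is a triangle of $J/c$. By the dual of \ref{d4}, the fundamental circuit of $a$ in $Y\cup Z\cup c$ contains $c$, so $T^*$ does not span $a$ in $J$. The set $T^*\cup x''$ is a hyperplane of $J\ba a$ and a circuit of $P_6$, so it is a circuit of $J$.

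Thus Lemma~\ref{triads} applies with $T_1=T^*$, $T_2=\{c,x,x'\}$ and $g=x''$. Since $T$ is the only triangle of $J\ba a/c$, every matched pair has the form $(p,c)$. Two such pairs would put $T^*\cup x$ in a rank-$3$ flat, so there is only one. Hence $a\in\cl_J(\{p,c\})$ for some $p\in T^*$. But in $J/c$, the set $T^*$ is independent and $\{a,y,y'\}$ is a triangle. This is a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{main1} and~\ref{main2}}

\begin{proof}[Proof of Theorem~\ref{main1}]
No member of $\cE$ is $\omega$-regular, as noted after Theorem~\ref{known}. By Theorem~\ref{none}, every excluded minor for the class of $\omega$-regular matroids is in $\cE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $k\ge3$. By Theorems~\ref{main1} and~\ref{osv}(i), a matroid that is not $k$-regular has a minor in the stated list. The members of $\cE$ are not $k$-regular, and their proper minors are $3$-regular by Theorem~\ref{known}.

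Every other matroid $J$ in the list has an $\omega$-regular representation for which $\FF(J)$ has transcendence degree $k+1$. For $\cL_{k+4}$ this follows from (E3), and for a uniform matroid we take a Vandermonde matrix in $k+4$ indeterminates. So $J$ is not $k$-regular, by Theorem~\ref{osv}(ii). Its proper minors have at most $k+3$ elements, so they are $k$-regular by Theorem~\ref{osv}(i).
\end{proof}

\end{document}
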